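\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{q}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bF}{{\bf F}}
\newcommand{\Ga}{{\bf G}_a}
\newcommand{\x}{{\boldsymbol x}}
\newcommand{\z}{{\boldsymbol z}}
\newcommand{\bT}{{\boldsymbol T}}
\newcommand{\id}{{\rm id}}
\newcommand{\nd}{\noindent}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\pl}{pl}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Norms, traces and Nagata type automorphisms]
{Norms, traces and the invariant rings of Nagata type automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a UFD of characteristic $p>0$. Kuroda proved that the invariant ring of a Nagata type automorphism of $R[x,y]$ has three generators, and that it is a polynomial ring exactly when the plinth ideal is principal, which happens exactly when a certain explicit ideal is principal.

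We give a short and elementary proof of this theorem. (1) The trace yields all but one of the implications, and does so for every automorphism of order $p$ of a polynomial ring over $R$. This also proves one direction of a conjecture of Kuroda. (2) A norm serves as the third generator, and the remaining implication is read off from it. We also verify directly that an automorphism of order $p$ in three variables need not fix a variable.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

Let $B$ be a domain of characteristic $p>0$, and $\phi$ an automorphism of $B$ of order $p$. The map $\delta:=\phi-\id$ determines

\nd $\bullet$ the {\it invariant ring} $B^\phi:=\ker\delta$;

\nd $\bullet$ the {\it plinth ideal} $\pl(\phi):=\delta(B)\cap B^\phi$, an ideal of $B^\phi$;

\nd $\bullet$ the {\it augmentation ideal} $\fa(\phi)$, the ideal of $B$ generated by $\delta(B)$.

\nd When $B$ is a polynomial ring, a basic problem is to decide whether $B^\phi$ is again a polynomial ring.

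Kuroda~\cite{K} solved this problem for the following class. Let $R$ be a UFD of characteristic $p$. Take nonzero elements $a\in R$ and $\theta(y)\in yR[y]$, put $f:=ax+\theta(y)$, and take a nonzero $F\in R[f]$. The formulas
\begin{equation}\label{eq:psi}
\psi(x)=x+a^{-1}\bigl(\theta(y)-\theta(y+aF)\bigr),\qquad \psi(y)=y+aF
\end{equation}
define an $R$-automorphism of $R[x,y]$ of order $p$, said to be of {\it Nagata type}. The example of Nagata~\cite{Nagata} is the case $R=k[z]$, $a=z$, $\theta(y)=y^2$ and $F=f$, where $k$ is a field. Up to the order of the variables, the class also contains every triangular automorphism of order $p$ which moves the first variable \cite{K2}. The theorem stated in the introduction of \cite{K} reads as follows.

\begin{thm}[Kuroda {\cite[Theorem 1.2]{K}}]\label{thm:main}
For $R$ and $\psi$ as above, we have:

\nd{\rm (i)} Three elements suffice to generate the $R$-algebra $R[x,y]^\psi$.

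\nd{\rm (ii)} The conditions below are equivalent to one another.

{\rm (a)} $I:=(a,\theta'(y))$ is a principal ideal of $R[x,y]$.

{\rm (b)} $\pl(\psi)$ is a principal ideal of $R[x,y]^\psi$.

{\rm (c)} $R[x,y]^\psi\simeq R[x,y]$ as $R$-algebras.

\nd{\rm (iii)} When $R=k[x_3,\ldots,x_n]$ is a polynomial ring over a field $k$, they are also equivalent to

{\rm (d)} $R[x,y]^\psi\simeq R[x,y]$ as $k$-algebras.
\end{thm}

The only earlier proof known to us is that of \cite[\S 6]{K}. There, the third generator comes from a theorem on conductors, and elements of $\pl(\psi)$ are found by successive approximation along the prime factors of $a$. The defining equation of $R[x,y]^\psi$ is then determined. A theorem of Russell~\cite{Russell} and Sathaye~\cite{Sathaye} gives (a)~$\Rightarrow$~(c), and two searches for singular points give (c)~$\Rightarrow$~(a) and (d)~$\Rightarrow$~(a). Our proof of Theorem~\ref{thm:main} needs none of these steps and quotes only textbook commutative algebra. It has two parts.

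\smallskip
\nd 1) The ideal $I$ is, up to the factor $F$, the augmentation ideal of $\psi$. Hence (a)~$\Leftrightarrow$~(b), (c)~$\Rightarrow$~(a) and (d)~$\Rightarrow$~(a) are all cases of the next theorem. We prove it with the trace, without computing any invariant ring.

\begin{thm}\label{thm:general}
Let $B=S[x_1,\ldots,x_n]$ be a polynomial ring over a UFD $S$ of characteristic $p$, and let $\phi\in\Aut_SB$ have order $p$.

\nd{\rm (i)} $\pl(\phi)$ is principal if and only if $\fa(\phi)$ is principal.

\nd{\rm (ii)} If $B^\phi$ is generated by $n$ elements over $S$, then $\fa(\phi)$ is principal.
\end{thm}

\nd 2) We take a norm as the third generator. It satisfies an evident relation, from which Theorem~\ref{thm:main} (i) and (a)~$\Rightarrow$~(c) follow quickly.

\smallskip
The paper \cite{K} also studies $\Ga$-actions of rank three, and uses them to produce the first automorphisms of order $p$ of $k[x,y,z]$ which fix no variable. That argument rests on the amalgamated product structure of the automorphism group of the plane. We do not reprove its general results on these actions, but we show in Section~\ref{sect:example} that such an automorphism can be certified by a direct calculation.

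Several ingredients are borrowed. The augmentation ideal was studied by Kir\'aly and L\"utkebohmert~\cite{KL}. They proved that a cyclic group of prime order acting on a regular local ring has a regular invariant ring if this ideal is principal, and conjectured the converse. Theorem~\ref{thm:general} (ii) is an analogue of that converse for polynomial rings. The trace divided by the different appears in Broer~\cite{Broer} for linear actions; see \cite{FW} for factorial domains. Lemma~\ref{lem:g} (i) is Euler's classical formula (cf.~\cite[III, \S 6]{Serre}). The proof of Theorem~\ref{thm:general} (ii) is an elementary form of the comparison of the Jacobian with the different, and uses the Bezoutian determinant (cf.~\cite{SS}). In Section~\ref{sect:Nagata}, the first two generators are Kuroda's, as is the plan of inverting $a$ and then removing the denominators.

Section~\ref{sect:prelim} fixes the notation for Theorem~\ref{thm:general}, which is proved in Section~\ref{sect:general}. Section~\ref{sect:Nagata} completes the proof of Theorem~\ref{thm:main}. The last two sections, which are not needed for that proof, contain the example and a question.

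\section{Preliminary}\label{sect:prelim}

In this section and the next, $B$ and $\phi$ are as in Theorem~\ref{thm:general}. We write $A:=B^\phi$ and $\fa:=\fa(\phi)$.

\subsection{Augmentation ideal}

By definition, $\fa$ is the smallest ideal such that $\phi(h)\equiv h\pmod{\fa}$ for all $h\in B$. Hence
\begin{equation}\label{eq:aug}
\fa=(\delta(x_1),\ldots,\delta(x_n)),\qquad \phi(\fa)=\fa,\qquad \fa(\phi^i)=\fa\quad(0<i<p).
\end{equation}
Set $e:=\gcd(\delta(x_1),\ldots,\delta(x_n))$ and $\fb:=e^{-1}\fa$. Then $\fb$ is an ideal of $B$ contained in no proper principal ideal, and $\fa$ is principal if and only if $\fb=B$.

Since $eB$ is the smallest principal ideal containing $\fa$, we have $\phi(e)=ce$ for some $c\in B^*=S^*$. From $\phi^p=\id$ we get $c^p=1$, and so $c=1$. Thus $e\in A$, and $\Delta:=e^{-1}\delta$ is an $A$-linear map $B\to B$ with kernel $A$. The ideal $J:=\Delta(B)\cap A$ of $A$ satisfies
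\begin{equation}\label{eq:J}
\pl(\phi)=eJ\quad\text{and}\quad J\subset\fb .
\end{equation}

\subsection{Trace}

In characteristic $p$, the trace $\Tr:=\sum_{i=0}^{p-1}\phi^i$ equals $\delta^{p-1}=e^{p-1}\Delta^{p-1}$. Since $\Delta^p=0$, the image of $\Delta^{p-1}$ lies in $J$. Therefore $\Tr(B)\subset e^{p-1}J$.

Let $\z$ be a tuple of elements of $B$, and $\beta=\sum_\alpha\beta_\alpha\bT^\alpha\in B[\bT]$ a polynomial in as many variables. If $\beta(\phi^i(\z))=0$ for $0<i<p$, then every $h\in B$ satisfies
\begin{equation}\label{eq:trace}
\beta(\z)h=\sum_{i=0}^{p-1}\beta(\phi^i(\z))\phi^i(h)
=\sum_\alpha\beta_\alpha\Tr(\z^\alpha h)\in e^{p-1}\sum_\alpha\beta_\alpha J.
\end{equation}

\section{Principality of the augmentation ideal}\label{sect:general}

We prove Theorem~\ref{thm:general} by applying (\ref{eq:trace}) twice. For $z\in B$, put
$$
P_z(T):=\prod_{i=0}^{p-1}(T-\phi^i(z))\in A[T],\qquad
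g_z:=\frac{P_z'(z)}{e^{p-1}}=\prod_{i=1}^{p-1}\frac{z-\phi^i(z)}{e}\in B.
$$
The equations $P_z(z)=0$ show that $B$ is integral over $A$.

\begin{lem}\label{lem:g}
{\rm (i)} For each $z\in B$, we have $g_zB\subset JA[z]$.

\nd{\rm (ii)} A prime ideal of $B$ which contains every $g_z$ contains $\fb$.

\nd{\rm (iii)} If some $c\in\fb$ divides a power of $g_z$ for every $z\in B$, then $\fb=B$.
\end{lem}

\begin{proof}
(i) Apply (\ref{eq:trace}) to $\beta:=P_z(T)/(T-z)$, whose coefficients lie in $A[z]$, and divide by $e^{p-1}$.

(ii) Let $\fp$ be a prime ideal not containing $\fb$. For $0<i<p$, the set
$$
V_i:=\{z\in B\mid e^{-1}(z-\phi^i(z))\in\fp\}
$$
is a proper $\bF_p$-subspace of $B$, because $\fa(\phi^i)=e\fb$. Pick $z_i\notin V_i$, and let $V$ be the finite $\bF_p$-space spanned by $z_1,\ldots,z_{p-1}$. Each $V_i$ contains at most $|V|/p$ elements of $V$. Hence some $z\in V$ lies in no $V_i$, and then $g_z\notin\fp$.

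(iii) If $c$ is not a unit, it is divisible by a prime element $\pi$, and (ii) gives $\fb\subset\pi B$. This contradicts the choice of $e$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:general}}]
(i) If $\pl(\phi)$ is principal, then $J=cA$ for some $c\in\fb$ by (\ref{eq:J}). By Lemma~\ref{lem:g} (i), $c$ divides every $g_z$. Hence $\fb=B$ by Lemma~\ref{lem:g} (iii). Conversely, if $\fb=B$, then no prime ideal of $B$ contains $J$, by Lemma~\ref{lem:g} (i) and (ii). Since $B$ is integral over $A$, lying over gives $J=A$. Thus $\pl(\phi)=eA$.

(ii) Let $A=S[X_1,\ldots,X_n]$, $\x:=(x_1,\ldots,x_n)$ and $W:=\det(\partial X_j/\partial x_l)_{j,l}$. We claim that
\begin{equation}\label{eq:W}
W\in e^{p-1}\fb,\qquad\text{and}\qquad W\text{ divides }e^{p-1}g_z^{\,n+1}\text{ for every }z\in B.
\end{equation}
Then Lemma~\ref{lem:g} (iii) applies to $c:=W/e^{p-1}$, and we are done.

For the first claim, write
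$$
X_j(\bT)-X_j(\x)=\sum_{l=1}^nM_{jl}(\bT)(T_l-x_l),\quad\text{where }M_{jl}\in B[\bT],
$$
and set $\beta:=\det(M_{jl})_{j,l}$. Since $M_{jl}(\x)=\partial X_j/\partial x_l$, we have $\beta(\x)=W$. For $0<i<p$, the left-hand side above vanishes at $\bT=\phi^i(\x)$, while the vector $\phi^i(\x)-\x$ is nonzero. Hence $\beta(\phi^i(\x))=0$. Now (\ref{eq:trace}) gives $W\in e^{p-1}JB\subset e^{p-1}\fb$.

For the second claim, let $\nabla h\in B^n$ denote the gradient of $h\in B$, and let $N:=\sum_jB\nabla X_j$. Then $N$ contains $\nabla A$, and $W$ divides the determinant of any $n$ vectors of $N$. Differentiating $P_z(z)=0$, we get $e^{p-1}g_z\nabla z\in N$. Since $g_z$ and $g_zx_l$ lie in $A[z]$ by Lemma~\ref{lem:g} (i), we also have
$$
g_z\nabla x_l=\nabla(g_zx_l)-x_l\nabla g_z\in N+B\nabla z\qquad(l=1,\ldots,n).
$$
Expand $g_z^n=\det(g_z\nabla x_1,\ldots,g_z\nabla x_n)$ accordingly. It becomes a $B$-linear combination of determinants in which at most one vector is $\nabla z$ and the others lie in $N$. After multiplication by $e^{p-1}g_z$, each of them is divisible by $W$. This proves (\ref{eq:W}).
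\end{proof}

\section{Nagata type automorphisms}\label{sect:Nagata}

We now prove Theorem~\ref{thm:main}. Set $B:=R[x,y]$, $A:=B^\psi$ and $D:=R[f,y]$. The ring $D$ is a polynomial ring in $y$ over $R[f]$, and $B\subset D[1/a]$. On $D$, the automorphism $\psi$ fixes $R[f]$ and translates $y$ by $aF$.

\subsection{Plinth ideal}

By (\ref{eq:psi}), we have
\begin{equation}\label{eq:delta}
\delta(y)=aF\quad\text{and}\quad\delta(x)\in-\theta'(y)F+aF^2D.
\end{equation}
Hence $\fa(\psi)=FI$, which is principal if and only if $I$ is. Theorem~\ref{thm:general} with $S=R$ gives (a)~$\Leftrightarrow$~(b) and (c)~$\Rightarrow$~(a). In the situation of (iii), the same theorem with $S=k$ gives (d)~$\Rightarrow$~(a), and (c)~$\Rightarrow$~(d) is obvious. So only (i) and (a)~$\Rightarrow$~(c) remain.

\subsection{Invariant ring: three generators}

The first generator is the norm of $y$,
$$
q:=\prod_{i=0}^{p-1}\psi^i(y)=y^p-(aF)^{p-1}y.
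$$
We recall why $D\cap A=R[f,q]$. Each element of $D$ has a unique expansion $\sum_jr_jq^j$ with $r_j\in R[f][y]$ of degree less than $p$ in $y$. If the element is invariant, then so is each $r_j$, by uniqueness. Then $r_j$ takes the same value at the $p$ points $y=iaF$, and hence lies in $R[f]$.

Let $d:=\gcd(a,\theta'(y))\in R$ and $b:=a/d$. Separating the exponents divisible by $p$ from the others, we write
$$
\theta(y)=\theta_0(y^p)+d\rho(y),\quad\text{where}\quad\rho(y)=\sum_{p\nmid i}t_iy^i\in R[y].
$$
Then $\theta'=d\rho'$ and $\gcd(b,\rho'(y))=1$. Define
$$
w:=x+a^{-1}\bigl(\theta_0(y^p)-\theta_0(q)\bigr),\qquad
u:=bw+\rho(y),\qquad
v:=\prod_{i=0}^{p-1}\psi^i(w).
$$
Since $q\equiv y^p\pmod{aD}$, we have $w\in x+D$. By (\ref{eq:delta}), every $\psi^i(w)$ then lies in $x+D$. Clearly $v\in A$. Moreover $du=f-\theta_0(q)$, so that $u\in A$ and $f\in R[q,u]$.

Put $\tilde\rho(T):=\sum t_i^pT^i$, so that $\tilde\rho(y^p)=\rho(y)^p$ and $\tilde\rho'(y^p)=\rho'(y)^p$. The polynomial
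$$
\prod_{i=0}^{p-1}\bigl(T-\rho(y+iaF)\bigr)-T^p+\tilde\rho(q)
$$
has its coefficients in $aD\cap A=aR[f,q]$. At $T=u$, the product equals $\prod_i\psi^i(bw)=b^pv$. Therefore
\begin{equation}\label{eq:relation}
b^pv-u^p+\tilde\rho(q)\in aR[q,u].
\end{equation}

The next theorem contains Theorem~\ref{thm:main} (i).

\begin{thm}\label{thm:three}
We have $A=R[q,u,v]$.
\end{thm}

\begin{proof}
Set $C:=R[q,u,v]\subset A$. Any element of $A$, multiplied by a suitable power of $a$, lies in $D\cap A=R[f,q]\subset C$. So it is enough to prove $C\cap\pi B=\pi C$ for each prime factor $\pi$ of $a$. We denote reduction modulo $\pi$ by a bar.

Since $\ol f=\ol\theta(y)$, the image of $D$ is $\ol R[y]$. Hence $\ol v$ is monic of degree $p$ in $x$. As $\ol q=y^p$, the elements $\ol q$ and $\ol v$ are algebraically independent over $\ol R$. Let $L$ be the field of fractions of $\ol R[\ol q,\ol v]$. By (\ref{eq:relation}),
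$$
\ol u^{\,p}=\ol{\tilde\rho}(\ol q)+\ol b^{\,p}\,\ol v .
$$
The partial derivatives of the right-hand side with respect to $\ol q$ and $\ol v$ are $\ol{\rho'}(y)^p$ and $\ol b^{\,p}$. They are not both zero, because $\gcd(b,\rho'(y))=1$. Thus the right-hand side is not a $p$-th power in $L$, and $\ol u$ has degree $p$ over $L$. Consequently, the monomials $q^iv^ju^l$ with $l<p$ are linearly independent over $\ol R$ in $B/\pi B$. By (\ref{eq:relation}), they span $C/\pi C$. Hence $C/\pi C\to B/\pi B$ is injective, as required.
\end{proof}

\subsection{Invariant ring: two generators}

\begin{proof}[Proof of {\rm (a)~$\Rightarrow$~(c)}]
If $I$ is principal, then $I=dB$, and so $\rho'(y)$ is a unit modulo $b$. Put $R':=R/bR$. In $R'$, the coefficient $t_1$ is then a unit, and the other $t_i$ generate a nilpotent ideal $\fn$ (cf.~\cite[Chapter 1, Exercise 2]{AM}). We have $R'[y]=R'[\rho(y)]+\fn R'[y]$, and iteration gives $R'[y]=R'[\rho(y)]$. Since $u\equiv\rho(y)$ and $f\equiv\theta(y)$ modulo $bB$, it follows that
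$$
D\subset R[u]+bB.
$$
Hence both $y^p$ and $(aF)^{p-1}y\in b^{p-1}D$ belong to $R[u]+b^pB$. So we can write
$$
q=q_0+b^ps,\quad\text{where }q_0\in R[u]\text{ and }s\in B.
$$
This equation shows that $s\in A$, and that $R[q,u]\subset R[u]+b^pR[u,s]$.

By (\ref{eq:relation}), $b^pv$ is in $R[q,u]$. Thus $b^p(v-v_0)\in R[u]$ for some $v_0\in R[u,s]$. Modulo a prime factor $\pi$ of $b$, the element $u$ becomes the nonconstant polynomial $\ol\rho(y)$, and so $R[u]\cap\pi B=\pi R[u]$. Cancelling the prime factors of $b^p$ one at a time, we obtain $v-v_0\in R[u]$.

Now $q$ and $v$ lie in $R[u,s]$, and Theorem~\ref{thm:three} gives $A=R[u,s]$. Since $B$ is integral over $A$, the elements $u$ and $s$ are algebraically independent over $R$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{An automorphism fixing no variable}\label{sect:example}

Let $k$ be a field of characteristic $p$, and $B:=k[x,y,z]$. We use one member of the family in \cite[\S 4.1]{K}, which extends an example of Freudenburg~\cite{Frank}. With $t:=p+1$ and $m:=2p$, set
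$$
f:=xz-y^t,\qquad r:=fy+x^m,\qquad g:=x^{-1}(f^{t+1}+r^t)=f^tz+g_0,
$$
where $g_0:=x^{-1}(r^t-f^ty^t)\in xk[x,y,f]$. Solving in turn for $x$, $y$ and $z$, we see that $k(x,y,z)=k(f,g,r)$. Let $\phi$ be the $k$-automorphism of this field which fixes $f$ and $g$ and sends $r$ to $r+fg$. It has order $p$.

\begin{thm}\label{thm:example}
We have $\phi(B)=B$, and every element of $B^\phi$ has zero linear part. In particular, $\phi$ fixes no variable of $B$.
\end{thm}

\begin{proof}
Applying $\delta$ to the definitions of $g$, $r$ and $f$, we get
\begin{gather}
\delta(x)=g^{-1}\bigl((r+fg)^t-r^t\bigr)\in fr^{t-1}+f^2gB,\label{eq:dx}\\
f\delta(y)=fg-\delta(x^m),\qquad \phi(x)\delta(z)+z\delta(x)=\delta(y^t).\label{eq:dyz}
\end{gather}
Thus $\delta(x)\in fB$. Since $\delta(x^m)=\delta(x^2)^p\in f^2B$, we have $\delta(y)\in g+fB$. Next, $\delta(z)=-f^{-t}\delta(g_0)$ is in $B[1/f]$, while $\phi(x)\delta(z)\in B$ by (\ref{eq:dyz}). As $f$ is prime and does not divide $\phi(x)\in x+fB$, we get $\delta(z)\in B$. Hence $\phi(B)\subset B$, and equality holds because $\phi^p=\id$.

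Let $X\in B^\phi$. By Taylor expansion, we can write
\begin{equation}\label{eq:syzygy}
0=\delta(X)=h_1\delta(x)+h_2\delta(y)+h_3\delta(z),
\end{equation}
where $h_1,h_2,h_3\in B$ are congruent modulo $\fa(\phi)$ to the partial derivatives of $X$.

First put $x=z=0$. Then $f=-y^t$, $r=-y^{t+1}$ and $g=0$. With $N:=t^2+t-1$, the equations (\ref{eq:dx}) and (\ref{eq:dyz}) give
$$
\delta(x)=\pm y^N,\qquad\delta(y)=\pm y^{mN-t},\qquad\delta(z)\in y^{(m-1)N-t}k[y].
$$
So $\fa(\phi)$ vanishes at the origin, and the linear part of $X$ is $h_1(0)x+h_2(0)y+h_3(0)z$. Since $m\ge4$, the last two exponents exceed $N$. Hence (\ref{eq:syzygy}) forces $h_1(0)=0$.

Next work in the domain $B/fB$. There $\delta(x)=0$ and $\delta(y)=g=x^{mt-1}\ne0$. By (\ref{eq:dyz}), we have $x\delta(z)=\delta(y)(y^{t-1}+x^{mt-1}h_4)$ there, for some $h_4\in B$. Multiplying (\ref{eq:syzygy}) by $x$ and cancelling $\delta(y)$, we obtain
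$$
xh_2+y^{t-1}h_3+x^{mt-1}h_3h_4\in fB\subset(xz,y^t).
$$
The coefficients of $x$ and $y^{t-1}$ show that $h_2(0)=h_3(0)=0$.

The last assertion follows as in \cite{Frank,K}: the Jacobian of an automorphism is a nonzero constant, so a variable has a nonzero linear part.
\end{proof}

\section{Remark and Question}\label{sect:remark}

Kuroda~\cite[Conjecture 7.6]{K} conjectured that, for an automorphism $\phi$ of $k[x_1,x_2,x_3]$ induced by a $\Ga$-action, the invariant ring is a polynomial ring if and only if $\pl(\phi)$ is principal. Theorem~\ref{thm:general} proves the ``only if'' part, in any number of variables and for every automorphism of order $p$. For instance, the automorphisms whose plinth ideals are shown to be non-principal in \cite[Theorem 4.3 (i)]{K} never have polynomial invariant rings. In \cite[Theorem 5.4]{K}, this was obtained under additional hypotheses.

By Theorem~\ref{thm:general} (i), the ``if'' part is a case of the following question, which we leave open.

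\begin{q}\rm
Let $\phi$ be a $k$-automorphism of $k[x_1,x_2,x_3]$ of order $p$ such that the three polynomials $\phi(x_i)-x_i$ generate a principal ideal. Must $k[x_1,x_2,x_3]^\phi$ be a polynomial ring over $k$?
\end{q}

\end{document}
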